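\documentclass[12pt]{article}
\title{All the ways to count mod $n$ in pseudofinite fields of characteristic 0}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
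\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
  We show that the only way to count modulo a prime power in a
  pseudofinite field of characteristic 0 is to choose a Frobenius.  More
  precisely, every strong Euler characteristic on such a field, with
  values in a finite ring, is assembled from the $\ell$-adic Euler
  characteristics that Johnson attached to generators of the Galois
  group.  In particular, it is automatically definable.  The generator is
  unique, except that it can be inverted when the field contains all
  $\ell$-power roots of unity.  This solves a problem of Kraj\'i\v{c}ek
  and Scanlon in the case of finite coefficients and characteristic 0.

  As a consequence, when $n$ is a prime power, Ax's axioms and the
  elementary rules of counting prove every sentence with mod-$n$
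  quantifiers that holds in almost all prime fields.  For other $n$ they
  do not.
\end{abstract}

\section{Introduction}
\subsection{Euler characteristics}
Fix a structure and a commutative ring $R$.  Following \cite{krajicek,KS},
an \emph{$R$-valued Euler characteristic} assigns an element $\chi(X)\in R$
to each set $X$ definable with parameters.  Singletons must receive the
value 1, definable bijections must preserve $\chi$, and disjoint unions and
cartesian products must go to sums and products.  Three further conditions
concern definable maps $f:X\to Y$.
\begin{itemize}
\item $\chi$ is \emph{strong} if $\chi(X)=c\cdot\chi(Y)$ whenever all
  fibers of $f$ have Euler characteristic $c$.
\item $\chi$ is \emph{medial} if $\chi(X)=d\cdot\chi(Y)$ whenever all
  fibers of $f$ have exactly $d<\infty$ elements.  This is weaker than
  being strong.  The term comes from \cite{johnson}.
\item $\chi$ is \emph{definable} if the level sets of
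  $y\mapsto\chi(f^{-1}(y))$ are always definable.
\end{itemize}

\subsection{The known examples}
An ultraproduct of finite fields carries a strong $\Zz/n\Zz$-valued Euler
characteristic, obtained by counting mod $n$ in the factors
\cite{krajicek}.  Johnson \cite{johnson} proved that it is definable, and
that it depends only on the nonstandard Frobenius.  In fact, for any
pseudofinite field $K$, any topological generator $\sigma$ of
$\Gal(K)\cong\hat\Zz$, and any prime $\ell$, he constructed a
$\Zz_\ell$-valued Euler characteristic $\chi_{\sigma,\ell}$ whose finite
reductions are strong and definable.  On a curve $X$ with Jacobian $J$ it
is given by the Lefschetz formula
\[ \chi_{\sigma,\ell}(X(K)) = 1-\Tr(\sigma\mid T_\ell J)
   +\Tr(\sigma\mid T_\ell\mathbb{G}_m).\]
One of the problems posed by Kraj\'i\v{c}ek and Scanlon \cite{KS} is to
describe \emph{all} Euler characteristics on pseudofinite fields.

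\subsection{Main results for pseudofinite fields}
The axioms above say nothing about Galois groups or cohomology.
Nevertheless, they force the Lefschetz formula.

\begin{theorem}\label{main}
  Let $K$ be a pseudofinite field of characteristic 0.  Let
  $R=R_1\times\cdots\times R_t$ be a finite commutative ring, where $R_i$
  is local of residue characteristic $\ell_i$.  The strong $R$-valued
  Euler characteristics on $K$ are exactly the maps
  \[ X\longmapsto
     (\chi_{\sigma_1,\ell_1}(X),\ldots,\chi_{\sigma_t,\ell_t}(X))\in R,\]
  where $\sigma_1,\ldots,\sigma_t$ are topological generators of
  $\Gal(K)$.  In particular, all of them are definable.
\end{theorem}

\begin{theorem}\label{unique}
  Let $K$ be as above, and let $\sigma,\tau$ be topological generators of
  $\Gal(K)$.  Then $\chi_{\sigma,\ell}\equiv\chi_{\tau,\ell}\pmod\ell$ if
  and only if either $\tau=\sigma$, or $\tau=\sigma^{-1}$ and $K$ contains
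  all roots of unity of $\ell$-power order.
\end{theorem}

For example, if $-1$ is not a square in $K$, then a coherent way of
declaring definable sets ``even'' or ``odd'' is the same thing as a
generator of $\Gal(K)$.  Most of the work goes into curves, where
mediality suffices:

\begin{theorem}\label{curves}
  Let $K$ be as above, and let $\chi$ be a medial $\Zz_\ell$-valued Euler
  characteristic on $K$.  There is a topological generator $\tau$ of
  $\Gal(K)$ such that $\chi(X(K))=\chi_{\tau,\ell}(X(K))$ for every curve
  $X$ over $K$.
\end{theorem}

\subsection{Main results for parity quantifiers}
For $n\ge2$, let $\mathcal{L}_n$ be the language of rings with the
quantifiers ``the number of $\vec x$ such that \ldots\ is $k$ mod $n$.''
We treat it as a first-order language, with a new predicate for each
formula that begins with such a quantifier.  Let $\mathrm{Count}_n$ consist
of Ax's axioms \cite{ax} for pseudofinite fields of characteristic 0, and
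the axiom schemes saying that the quantifiers give a strong
$\Zz/n\Zz$-valued Euler characteristic on $\mathcal{L}_n$-definable sets.
Each axiom holds in $\Ff_p$ for almost all primes $p$.

\begin{theorem}\label{complete}
  The following are equivalent:
  \begin{enumerate}
  \item $\mathrm{Count}_n$ proves every $\mathcal{L}_n$-sentence that
    holds in all but finitely many $\Ff_p$.
  \item $n$ is a prime power.
  \end{enumerate}
\end{theorem}

Thus any $\mathcal{L}_2$-statement about the parity of point counts over
large prime fields can be proved from Ax's axioms by bijections and double
counting, even if its natural proof is cohomological.

\subsection{The idea of the proof}
The zeta function of a genus $g$ curve, computed with $\chi$, has $2g$
\emph{roots}.  We must compare them with the $2g$ \emph{eigenvalues} of a
fixed generator $\sigma$ on the Tate module.  At the outset, the only link
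comes from the theorems of Lagrange and Cauchy in group theory, which detect
roots of unity among the eigenvalues (\S\ref{sec:count}).

By moving branch points, we can prescribe the eigenvalues of abelian covers
(\S\ref{sec:covers}).  Suppose that the matrix of $\sigma$ on some curve is
close to a matrix whose eigenvalues are distinct, highly ramified roots of
unity.  A suitable cover of degree $\ell^k$ then yields a congruence for
the roots of that curve.  The key point is that \emph{every} matrix is a
direct summand of such a matrix, and nearby matrices have a common
complement.  This makes the roots a uniformly continuous function of the
eigenvalues.  The function turns out to be analytic, and then to be a power
map (\S\ref{sec:one}).  Finally, one exponent works for all curves
(\S\ref{sec:main}).

\subsection{Related work}
The closest earlier work is \cite{johnson}, to which Theorem~\ref{main} is
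a converse.  Johnson proves a uniqueness theorem that takes the Lefschetz
formula for curves as an axiom.  Theorem~\ref{curves} shows that this axiom
always holds for some generator, and we use his argument to pass from curves
to general definable sets.  Kraj\'i\v{c}ek \cite[Theorem 7.3]{krajicek} had
shown that counting mod $n$ need not be 0-definable in the pure field.
Denef and Loeser \cite{DL} attach virtual motives to definable sets.

Several of our tools are borrowed.  Sylow theory with Euler characteristics
goes back to Strzebonski \cite{strz}.  Abstract zeta functions of curves
are due to Kapranov \cite{kapranov}; see also \cite{HK}.  The rigidity
argument for power series in Proposition~\ref{admissible} is familiar from
the work of Hida \cite{hida}.  The monodromy of Prym varieties is studied
in \cite{looijenga,LV,LLS,rains}, and we push branch points as Lawrence and
Venkatesh do.  We give a direct proof of the statement we need, because the
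congruence level must be independent of the genus.

\subsection{Notation}
Throughout, $K$ is a pseudofinite field of characteristic 0, $K_N$ is its
extension of degree $N$, $\sigma$ is a topological generator of $\Gal(K)$,
and $\ell$ is a prime.  We write $\mu_n$ for the $n$th roots of unity and
$\varphi$ for Euler's function.  Let $q\in\Zz_\ell^\times$ be the number by
which $\sigma$ acts on $T_\ell\mathbb{G}_m$.

A \emph{unit} is an element $\alpha\in\Qq_\ell^{alg}$ of valuation
$v(\alpha)=0$; we normalize $v(\ell)=1$.  It factors uniquely as
$\bar\alpha\langle\alpha\rangle$, where the \emph{residue} $\bar\alpha$ is
a root of unity of order prime to $\ell$, and $v(\langle\alpha\rangle-1)>0$.
Thus $\alpha^u$ makes sense for $u\in\hat\Zz$.  Characters take values in
$\Qq_\ell^{alg}$.  Conjugates of units and characters are taken over
$\Qq_\ell$.  For a polynomial $F$, let $p_\nu(F)$ be the sum of the $\nu$th
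powers of its roots.

Curves are smooth, projective, and geometrically connected.  The
$\ell$-adic Tate module of the Jacobian of $X$ is $T_X$.  The
\emph{eigenvalues} of $X$ are those of $\sigma$ on $T_X$.  By the Weil
pairing, they form a multiset invariant under $\alpha\mapsto q/\alpha$.

If $Y\to X$ is a geometrically Galois cover with group $G$, and $g\in G$,
then the \emph{twist} $Y^g$ is the form of $Y$ on whose points $\sigma$ acts
as $g\sigma$.  Each point of $X(K)$ has $|G|$ preimages in
$\coprod_g Y^g(K)$.  So for medial $\chi$,
\begin{equation}\label{average}
  \sum_{g\in G}\chi(Y^g(K))=|G|\cdot\chi(X(K)).
\end{equation}

\section{Review of pseudofinite fields and curves}
\subsection{Pseudofinite fields}
As in \cite{johnson}, we regard $(K^{alg},\sigma)$ as a structure with
sorts $K_1,K_2,\ldots$.

\begin{fact}[\cite{johnson}, Theorem 1.4, \S3, and \S6.2]\label{jfact}
\hfill
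\begin{enumerate}
\item\label{j1} The structure $(K^{alg},\sigma)$ is interpretable in $K$
  with parameters.  It is elementarily equivalent to a non-principal
  ultraproduct of structures $(\Ff_p^{alg},x\mapsto x^p)$.  Its theory is
  determined by the conjugacy class of $\sigma|\Qq^{alg}$, and every class
  in $\Gal(\Qq)$ occurs.
\item\label{j2} The reduction of $\chi_{\sigma,\ell}$ mod $\ell^k$ is
  strong.  It is 0-definable in $(K^{alg},\sigma)$ by formulas independent
  of $K$ and $\sigma$.  The same formulas define cardinality mod $\ell^k$
  in each $(\Ff_p^{alg},x\mapsto x^{p^N})$.
\item\label{j3} For a curve $X$, we have
  $\chi_{\sigma,\ell}(X(K_N))=1+q^N-\Tr(\sigma^N\mid T_X)$.
\item\label{j4} Every definable subset of $K$ is the image of $V(K)$ under
  a quasi-finite morphism $V\to\mathbb{A}^1$.  If $\dim V\le1$, then up to
  finite sets, $V(K)$ is in definable bijection with a finite disjoint
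  union of sets $X(K)$ with $X$ a curve.
\end{enumerate}
\end{fact}
Part (\ref{j3}) is stated there for $N=1$.  The general case follows, since
$\chi_{\sigma,\ell}$ restricts to $\chi_{\sigma^N,\ell}$ on $K_N$ by
(\ref{j1}) and (\ref{j2}).  We also need a standard form of the Chebotarev
theorem.

\begin{lemma}\label{cheb}
  Suppose $K$ is $\aleph_1$-saturated and $E\preceq K$ is countable.  Let
  $S$ be a smooth geometrically connected $E$-variety, let $\rho$ be a
  continuous $\ell$-adic representation of $\pi_1(S)$, and let
  $\tau\in\pi_1(S)$ lie over $\sigma\in\Gal(E)=\Gal(K)$.  Then there is
  $s\in S(K)$ such that the action of $\sigma$ on the fiber at $s$ is
  conjugate to $\rho(\tau)$ within the image of $\rho$.
\end{lemma}
\begin{proof}
  Let $\rho_n$ be the reduction of $\rho$ mod $\ell^n$, on a stable
  lattice.  The preimage in $\pi_1(S)$ of the closed group generated by
  $(\rho_n(\tau),\sigma)$ is open and surjects onto $\Gal(E)$.  It defines
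  a geometrically connected \'etale cover $S_n\to S$, which has a
  $K$-point because $K$ is pseudo-algebraically closed (PAC).  Points in
  the image of $S_n(K)$ have the required property mod $\ell^n$.  These
  images form a descending chain of definable sets, so they have a common
  point.
\end{proof}

\subsection{Curves}
\begin{fact}[\cite{sga7}]\label{nodal}
  Consider a curve over $E((t))$ with a proper flat model over $E[[t]]$
  whose special fiber is nodal, with geometric dual graph $\mathcal G$.
  Its Tate module $T$ has a filtration $W_2\subseteq W_1=W_2^\perp$,
  compatible with the Galois action and with automorphisms of the model.
  We have $W_2=H^1(\mathcal G,\Zz_\ell)(1)$ and
  $T/W_1=H_1(\mathcal G,\Zz_\ell)$, and $W_1/W_2$ is the sum of the Tate
  modules of the normalized components.  Over $\Cc$, the submodule $W_2$
  is spanned by the vanishing cycles.
\end{fact}

\begin{fact}[\cite{acampo}]\label{acampo}
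  Over $\Cc$, the monodromy group of the family $y^2=P(x)$, with $P$ monic
  and squarefree of degree $2m$, has finite index in
  $\mathrm{Sp}_{2m-2}(\Zz)$.
\end{fact}

In the next two facts, $X$ is a curve of genus $g$ over $K$.  It has a
rational point, since $K$ is PAC.

\begin{fact}[cf.\ \cite{serre}, Chapter V]\label{picard}
  Let $\mm$ be a non-zero reduced divisor on $X$, with complement $U$ and
  generalized Picard scheme $\Pic_\mm$.  For large $d$, the maps
  $\Sym^dX\to\Pic^d$ and $\Sym^dU\to\Pic_\mm^d$ are Zariski locally
  trivial.  Their fibers are $\Pp^{d-g}$ and affine spaces, respectively.
\end{fact}

\begin{fact}[\cite{kapranov}, \S1]\label{kapranov}
  Let $\chi$ be an Euler characteristic on $K$ with values in a field, and
  suppose $q'=\chi(K)\ne0$.  Then
  \[ Z_X(T):=\sum_{d\ge0}\chi(\Sym^dX(K))\,T^d
     =\frac{P_X(T)}{(1-T)(1-q'T)},\]
  where $P_X$ is a polynomial of degree $2g$ satisfying
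  $P_X(T)=q'^gT^{2g}P_X(1/q'T)$.
\end{fact}

\section{Counting with a medial Euler characteristic}\label{sec:count}
\subsection{Lifting}
\begin{lemma}\label{lift}
  Let $R$ be a finite local ring of residue characteristic $\ell$.  Every
  medial $R$-valued Euler characteristic $\chi$ on a field is the reduction
  of a unique medial $\Zz_\ell$-valued Euler characteristic.
\end{lemma}
\begin{proof}
  Fields code finite sets, so the set $\binom Xn$ of $n$-element subsets of
  a definable set $X$ is definable.  There are identities with natural
  number coefficients
  \begin{align*}
    \tbinom xa\tbinom xb&=\textstyle\sum_n c_{abn}\binom xn, &
    \tbinom{x+y}n&=\textstyle\sum_{a+b=n}\binom xa\binom yb,\\
    \tbinom{xy}n&=\textstyle\sum_{a,b}c'_{abn}\binom xa\binom yb, &
    \tbinom{dy}n&=\textstyle\sum_b c''_{dbn}\binom yb.
  \end{align*}
  Each is proved by a map with finite fibers of known sizes.  Respectively,
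  one takes the union of two subsets, the two parts of a subset of a
  disjoint union, the two projections of a subset of a product, and the
  image of a subset under a $d$-to-one map.  By mediality, the
  corresponding identities hold for the values $\chi\binom Xn$.

  By the first identity, $\binom xn\mapsto\chi\binom Xn$ is a homomorphism
  from the ring of integer-valued polynomials to $R$.  Modulo $\ell^k$,
  that ring is the ring of locally constant functions
  $\Zz_\ell\to\Zz/\ell^k$, by Mahler's theorem.  As $R$ has no non-trivial
  idempotents, the homomorphism is evaluation at a unique point
  $\tilde\chi(X)\in\Zz_\ell$.  The other three identities show that
  $\tilde\chi$ is a medial Euler characteristic.  Any medial lift $\chi'$
  satisfies $\chi'\binom Xn=\binom{\chi'(X)}n$, by counting tuples of
  distinct elements, so $\chi'=\tilde\chi$.
\end{proof}

From here through the proof of Theorem~\ref{curves}, fix a medial
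$\Zz_\ell$-valued Euler characteristic $\chi$ on $K$, and put
$q'=\chi(K)$.  Taking ultralimits in the compact ring $\Zz_\ell$ extends
$\chi$ to any ultrapower of $K$.  So \emph{we may and do assume that $K$ is
$\aleph_1$-saturated.}  Note that $\chi$ induces a medial Euler
characteristic on each $K_N$, with $\chi(K_N)=q'^N$.

\subsection{Groups}
\begin{lemma}\label{sylow}
  Let $G$ be a definable abelian group with $\ell$-primary torsion subgroup
  $G_\ell$.  If $G_\ell$ is infinite then $\chi(G)=0$.  Otherwise
  $v(\chi(G))=v(|G_\ell|)$.
\end{lemma}
\begin{proof}
  If a finite group $\Delta$ acts freely and definably on $X$, then the
  quotient is definable, so $|\Delta|$ divides $\chi(X)$.  This gives the
  first claim.  For the second, we may divide by $G_\ell$ and assume that
  it is trivial.  As in McKay's proof of Cauchy's theorem \cite{mckay},
  rotate the $\ell$-tuples with sum zero.  There is one fixed point, so
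  $\chi(G)^{\ell-1}\equiv1\pmod\ell$.
\end{proof}
Taking $G=K$ shows that $q'$ is a unit.  Taking $G=K^\times$ shows that
$q=1$ implies $q'=1$.  For an abelian variety $B$ we get
\begin{equation}\label{abvar}
  v(\chi(B(K)))=v(\det(1-\sigma\mid T_\ell B)),
\end{equation}
where both sides may be $\infty$.

\subsection{$L$-functions}
Write $P_X(T)=\prod(1-yT)$, and call the numbers $y$ the \emph{roots} of
$X$.  By Fact~\ref{kapranov}, they are units, and form a multiset invariant
under $y\mapsto q'/y$.

A function with finitely many values and definable level sets can be
integrated against $\chi$.  By mediality, summing over the fibers of a
finite-to-one map preserves the integral.  Addition of effective divisors
is finite-to-one, and so is pushforward along a finite map.  Thus, if we
expand Euler products as sums over effective divisors, and interpret these
sums as integrals, any identity that holds factor by factor remains valid.

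For a finite abelian group $\Gamma$, a \emph{$\Gamma$-cover} will mean a
cover of curves $Y\to X$ that is Galois over $K$ with group $\Gamma$,
\emph{and whose inertia groups generate $\Gamma$}.  Let $\kappa$ be a
character of $\Gamma$, and let $U\subseteq X$ be the locus where $\kappa$ is
unramified.  At a closed point $x\in U$ of degree $d$, the automorphism
$\sigma^d$ acts on the fiber of $Y/\ker\kappa$ as a group element.  Let
$\kappa(x)$ be the value of $\kappa$ on this element.  Extend
multiplicatively to divisors, and put
\[ L(\kappa,T)=\sum_{d\ge0}T^d\int_{\Sym^dU(K)}\kappa(D)\,d\chi.\]
Then $L(1,T)=Z_X(T)$ and $Z_Y(T)=\prod_\kappa L(\kappa,T)$.

\begin{lemma}\label{cft}
  Suppose $\kappa\ne1$, and let $\mm=X\setminus U$.  Then
  $D\mapsto\kappa(D)$ is induced by a character of $\Pic_\mm(K)$ that is
  non-trivial on the kernel of $\Pic_\mm(K)\to\Pic(K)$.  Moreover,
  $L(\kappa,T)$ is a polynomial.
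\end{lemma}
\begin{proof}
  Summing the torsor $Y/\ker\kappa$ over the points of a divisor gives a
  torsor on $\Sym^dU$, and $\kappa(D)$ records the action of $\sigma$ on
  its fiber at $D$.  Affine spaces are geometrically simply connected.  By
  Fact~\ref{picard}, $\kappa(D)$ therefore depends only on the class of $D$
  in $\Pic_\mm$ when $d$ is large, and multiplicativity gives the
  character.  On a complete linear system of large degree, the torsor
  ramifies along the hyperplane of divisors through a point of $\mm$.  So
  $\kappa$ is not constant on this system, by Lemma~\ref{cheb}.  Hence
  $\kappa(\gamma)\ne1$ for some $\gamma$ in the kernel.

  For large $d$, the $d$th coefficient of $L(\kappa,T)$ is a power of $q'$
  times the integral of $\kappa$ over $\Pic_\mm^d(K)$.  Translation by
  $\gamma$ shows that this integral vanishes.
\end{proof}

Each root of $Y$ thus comes with a \emph{label} $\kappa$, telling us which
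factor $L(\kappa,T)$ it belongs to.  Likewise, we label each eigenvalue by
the character through which $\Gamma$ acts.  Roots and eigenvalues with
label 1 are those of $X$.  We call the others \emph{new}.

Extend scalars to $K_N$, with generator $\sigma^N$, and then twist by
$g\in\Gamma$.  Comparing Euler factors, the $L$-function of the resulting
cover, evaluated at $T^N$, is $\prod_{\xi^N=\kappa(g)}L(\kappa,\xi T)$.  So
its roots and eigenvalues are
\begin{equation}\label{twist}
  \kappa(g)y^N\qquad\text{and}\qquad\kappa(g)\alpha^N,
\end{equation}
where $(\kappa,y)$ and $(\kappa,\alpha)$ range over the labelled roots and
eigenvalues of $Y$.  In particular,
\begin{equation}\label{points}
  \chi(Y(K_N))=1+q'^N-\sum y^N.
\end{equation}
The functional equations of the twists give
$\sum\kappa(g)y^N=\sum\kappa(g)^{-1}(q'/y)^N$ for all $g,N$.  By linear
independence of characters, the multiset of labelled roots is invariant
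under $(\kappa,y)\mapsto(\kappa^{-1},q'/y)$.  It is also invariant under
$\Gal(\Qq_\ell)$.

\begin{proposition}\label{cauchy}
  Let $Y\to X$ be a $\Gamma$-cover of prime degree.  For all $g\in\Gamma$
  and $N\ge1$,
  \[ \sum_{(\kappa,y)\text{ new}}v(1-\kappa(g)y^N)
    =\sum_{(\kappa,\alpha)\text{ new}}v(1-\kappa(g)\alpha^N).\]
  In particular, some new root satisfies $\kappa(g)y^N=1$ if and only if
  some new eigenvalue satisfies $\kappa(g)\alpha^N=1$.
\end{proposition}
\begin{proof}
  By (\ref{twist}), we may assume $g=1$ and $N=1$.  Let $B$ be the kernel
  of the norm map between the Jacobians.  It is connected, because the
  cover is ramified of prime degree.  The eigenvalues on $T_\ell B$ are the
  new eigenvalues.  Write
  $\prod_{\kappa\ne1}L(\kappa,T)=\sum_jw_jT^j$, and let
  $[a]=1+q'+\cdots+q'^{a}$.

  Let $x_0$ be the image in $X$ of a point of $Y(K)$.  For large $d$, let
  $V_d$ be the set of effective divisors on $Y$ whose pushforward is
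  linearly equivalent to $dx_0$.  By Fact~\ref{picard},
  $\chi(V_d)=\chi(B(K))\,[d-g_Y]$.  On the other hand, the factorization of
  Euler products expresses $\chi(V_d)$ as the integral of
  $\prod_\kappa\kappa(D_\kappa)$ over the tuples of effective divisors
  $(D_\kappa)_\kappa$ on $X$ with $\sum D_\kappa\sim dx_0$.  Here
  $D_\kappa$ avoids the branch locus when $\kappa\ne1$.

  Partition the tuples by their degrees.  Suppose $\deg D_\kappa$ is large
  for some $\kappa\ne1$.  We can replace $D_\kappa$ by its class in
  $\Pic_\mm$, at the cost of a power of $q'$.  Translating this class by
  the element $\gamma$ from Lemma~\ref{cft} preserves the condition on the
  sum, so this part contributes zero.  On the remaining parts, $D_1$ ranges
  over a complete linear system of large degree.  Hence
  \[ \chi(B(K))\,[d-g_Y]=\sum_jw_j\,[d-j-g_X].\]
  Subtracting the equations for $d$ and $d-1$ gives
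  $\chi(B(K))=q'^{g_Y-g_X}\prod(1-y/q')$, a product over the new roots.  By
  the symmetry $y\mapsto q'/y$, this is a unit times $\prod(1-y)$.  Now
  apply (\ref{abvar}).
\end{proof}

\section{Covers with prescribed eigenvalues}\label{sec:covers}
This section does not involve $\chi$.  Let $\Zz_\ell[\kappa]$ be the ring
generated by the values of $\kappa$.

\begin{proposition}\label{plant}
  Let $\Gamma$ be an abelian group of order $n$ and exponent $e$.  Let $X$
  be a curve with a $\sigma$-stable decomposition
  $T_X=(L\oplus L^*)\perp H_0$, where $L,L^*$ are isotropic for the Weil
  pairing, and possibly zero.  For each character $\kappa\ne1$, let
  $A_\kappa$ be an automorphism of $L\otimes\Zz_\ell[\kappa]$, with
  conjugate characters receiving conjugate automorphisms.  Suppose
  \[ A_\kappa\equiv\sigma|L\pmod{n^4},\qquad\det A_\kappa=\det(\sigma|L).\]
  Then there is a $\Gamma$-cover $Y\to X$, whose branch points have degree
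  dividing $\varphi(e)$, such that the eigenvalues with label $\kappa\ne1$
  are
  \begin{itemize}
  \item the eigenvalues of $A_\kappa$ and of $q(A_{\kappa^{-1}})^{-1}$,
  \item the eigenvalues of $\sigma$ on $H_0$, and
  \item some elements of $\mu_{\varphi(e)}\cup q\mu_{\varphi(e)}$.
  \end{itemize}
  If $\ell\nmid n$, then the congruence is vacuous, and
  $(L\otimes\Zz_\ell[\kappa],A_\kappa)$ is a subquotient of the summand of
  $(T_Y,\sigma)$ belonging to the conjugates of $\kappa$.
\end{proposition}
\begin{proof}
  \emph{Step 1: a degenerate cover.}  Take a countable $E\preceq K$ over
  which $X$ is defined, and let $E'=E(\mu_e)$.  Write
  $\Gamma=\prod\Gamma_i$, with $\Gamma_i$ cyclic of order $e_i$.  As $E$ is
  PAC, there are $x_0\in X(E)$ and $b_i\in X(E')$ such that $x_0$ and all
  the $\Gal(E'/E)$-translates of the $b_i$ are distinct.  Let
  $b_i'\in X(E'[[t]])$ be the point reducing to $b_i$ at which a chosen
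  local coordinate equals $t$.

  The line bundle $\mathcal O(b_i-b_i')$ is trivial mod $t$, so it is the
  $e_i$th power of a line bundle that is trivial mod $t$.  This gives a
  $\mu_{e_i}$-torsor away from $b_i,b_i'$, which we can normalize to be
  trivial mod $t$.  Identify $\mu_{e_i}$ with $\Gamma_i$, corestrict from
  $E'$ to $E$, and take the product over $i$.  We obtain a $\Gamma$-cover
  of $X$ over $E((t))$.  Let $T$ be its Tate module.

  Blow up the points $b_i$ in the special fiber of $X_{E[[t]]}$, which
  separates the branch points, and normalize in the cover.  The special
  fiber is nodal.  It consists of $X\times\Gamma$ and of cyclic covers of
  the exceptional lines.  The latter are branched at two points, hence
  rational.  All nodes are defined over $E'$.  By Fact~\ref{nodal}, a lift
  $\tilde\sigma\in\Gal(E((t)))$ of $\sigma$ acts as $\sigma\otimes1$ on
  \[ W_1/W_2=T_X\otimes R,\qquad R=\Zz_\ell[\Gamma],\]
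  and its other eigenvalues lie in
  $\mu_{\varphi(e)}\cup q\mu_{\varphi(e)}$.

  \emph{Step 2: a family.}  Let the $E'$-points $b_i,b_i'$ vary, subject to
  $x_0$ and all their Galois translates being distinct.  The parameter
  space is an $E$-form of an ordered configuration space of
  $X\setminus\{x_0\}$.  The $\Gamma$-torsors on the complement of these
  points, trivialized at $x_0$, are parametrized by a finite \'etale cover
  of this space.  Let $S$ be the component containing the $E((t))$-point
  from Step 1.  It is geometrically connected, since $E$ is algebraically
  closed in $E((t))$, and it carries a family of $\Gamma$-covers of $X$.
  Let $\Pi\subseteq\Aut_R(T)$ be the image of its geometric fundamental
  group.

  \emph{Step 3: monodromy.}  Embed $E^{alg}$ in $\Cc$, and consider the
  complex cover $Y_t\to X$ for small $t$.  On $T=H_1(Y_t,\Zz_\ell)$, put
  $\langle x,y\rangle=\sum_{h\in\Gamma}(x\cdot hy)h\in R$.  Consider a
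  branch point with local monodromy $g$, of order $o$, and let
  $\pi_g=\frac1o\sum_{i<o}g^i$ and $\theta_g=n(1-\pi_g)\in R$.

  Let $c$ be a simple closed curve in $X$ that avoids $x_0$ and the branch
  points, and has a closed lift $\tilde c$.  Let $c'$ be a parallel curve
  such that the annulus between $c$ and $c'$ contains our branch point and
  no other marked point.  Pushing the branch point $n$ times around the
  annulus gives the $n$th power of the Dehn twist along $c$, times the
  $(-n)$th power of the twist along $c'$.  The first factor lifts to
  $x\mapsto x+n\langle x,\tilde c\rangle\tilde c$.  The preimage of $c'$ has
  components homologous to $oh\pi_g\tilde c$, for
  $h\in\Gamma/\langle g\rangle$, and the second factor lifts to the product
  of the $(-n/o)$th powers of their twists.  So it acts as
  $x\mapsto x-n\pi_g\langle x,\tilde c\rangle\tilde c$.  Both lifts commute
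  with $\Gamma$ and fix the fiber over $x_0$.  Therefore $\Pi$ contains
  \[ \tau_{\tilde c}:x\longmapsto
     x+\theta_g\langle x,\tilde c\rangle\tilde c.\]

  The cover is trivial outside small discs around the pairs of colliding
  branch points.  Take a disc $D$ containing all the small discs.
  Represent any symplectic basis of $H_1(X,\Zz)$ by standard curves outside
  $D$, and lift them to one sheet.  The lifts $u_i,v_i$ lie in $W_1$, and
  give the corresponding $R$-basis of $T_X\otimes R$.  For $i\ne j$ and
  $h\in\Gamma$, the class $hu_i+v_j$ has the form $\tilde c$.  Indeed, for
  $h=1$ we take a band sum.  A Dehn twist along a curve enclosing the $i$th
  handle and one branch point then multiplies $h$ by the local monodromy
  or its inverse, and the local monodromies generate $\Gamma$.  So $\Pi$
  contains
  \[ \tau_{hu_i+v_j}\tau_{u_i}^{-1}\tau_{v_j}^{-1}:\quad
     x\longmapsto x+\theta_gh\langle x,v_j\rangle u_i
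       +\theta_gh^{-1}\langle x,u_i\rangle v_j.\]
  Since $\Pi$ is closed and $\mathrm{Sp}(\Zz)$ is dense in
  $\mathrm{Sp}(\Zz_\ell)$, this holds for every symplectic basis of $T_X$.
  Choose one in which $u_1,\ldots,u_a$ span $L$ and $v_1,\ldots,v_a$ span
  $L^*$.  For $i,j\le a$, the displayed maps act trivially on $W_2$,
  $T/W_1$, and $H_0\otimes R$.  They preserve $L^*\otimes R$, and act on
  $L\otimes R$ as elementary matrices.  Taking products and limits, we
  obtain every elementary matrix with entry in the ideal
  $\sum_g\theta_gR$.

  \emph{Step 4: conclusion.}  Fix $\kappa\ne1$, and let
  $\varepsilon\in\Qq_\ell[\Gamma]$ be the idempotent of its conjugacy
  class.  Then $n\varepsilon\in R$.  Some local monodromy $g$ has
  $\kappa(g)\ne1$, and then $\theta_g\cdot n\varepsilon=n^2\varepsilon$.  So
  we have the elementary matrices with entries in $n^2\Zz_\ell[\kappa]$ in
  this component, acting trivially in the other components.  By Gaussian
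  elimination, they generate all matrices of determinant 1 that are
  congruent to 1 mod $n^4$.  (When $\ell\mid n$, one gets
  $\operatorname{diag}(1+xy,(1+xy)^{-1})$ by clearing the off-diagonal
  entries of
  $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)
   \left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$.)
  So there is $\gamma\in\Pi$, built from the maps of Step 3, such that
  $\tilde\sigma\gamma$ acts as $A_\kappa$ on $L\otimes\Zz_\ell[\kappa]$ for
  every $\kappa\ne1$.  The eigenvalues on $L^*\otimes R$ are determined by
  the Weil pairing.  Apply Lemma~\ref{cheb} to $\tilde\sigma\gamma$.
\end{proof}

\section{One curve at a time}\label{sec:one}
\subsection{Split units}
We first work away from the fixed points of the symmetry
$\alpha\mapsto q/\alpha$.  Fix a prime $r\equiv-1\pmod{8\ell}$.  Then $\ell$
is a square mod $r$, and $-1$ is not.  The order of $\ell$ mod $r$ is odd
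and at least 3.  Identify $\mu_{r^\infty}$ with $\Zz[1/r]/\Zz$.

\begin{definition}
  A unit $\alpha$ is \emph{split} if $r$ divides the order of $\bar\alpha$.
  It is \emph{positive} if the $r$-primary part of $\bar\alpha$ is $a/r^i$,
  where $i\ge1$ and $a$ is a non-zero square mod $r$.
\end{definition}
Positivity is preserved by conjugation, and by multiplication by non-split
units.  Elements $c\in\Zz_\ell^\times$ are not split.  If $\alpha$ is split,
exactly one of $\alpha$ and $c/\alpha$ is positive.

\begin{lemma}\label{discs}
  Let $d$ be divisible by $r$ and prime to $\ell$.  Any curve $X$ has as
  many roots as eigenvalues with residue of order $d$.
\end{lemma}
\begin{proof}
  Take a $\Zz/\ell$-cover from Proposition~\ref{plant}, with $L=0$.  Apply
  Proposition~\ref{cauchy} with $g\ne1$ and $N=d'\ell^j$, where $d'\mid d$
  and $j$ is large.  A term is $1/(\ell-1)$ if the order of the residue
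  divides $d'$, and is zero otherwise.  So there are as many new roots as
  new eigenvalues with residue of order $d$.

  The split new eigenvalues are the split eigenvalues of $X$, each repeated
  $\ell-1$ times.  The same holds for the residues of the roots.  Indeed,
  modulo the maximal ideal, $L(\kappa,T)$ is $Z_X(T)\prod_b(1-T^{\deg b})$,
  where $b$ ranges over the branch points, and $\deg b$ divides $\ell-1$.
\end{proof}

For the rest of \S\ref{sec:one}, fix a multiple $m$ of $r(\ell-1)$ that is
prime to $\ell$.  Say that a unit $\alpha$ is \emph{visible} if
$\bar\alpha\in\mu_m$, and let $\Sigma$ be the set of visible positive units.

A \emph{$\Sigma$-module} is a finite free $\Zz_\ell$-module with an
automorphism whose eigenvalues lie in $\Sigma$.  For a curve $Y$, let $M(Y)$
be the summand of $T_Y$ where the eigenvalues lie in $\Sigma$.  Let
$F(Y)\in\Zz_\ell[T]$ be the product of $T-y$ over the roots $y\in\Sigma$ of
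$Y$.  By Lemma~\ref{discs} and the two functional equations,
\begin{equation}\label{degree}
  \deg F(Y)=\rk M(Y).
\end{equation}

\begin{remark}\label{separate}
  On a finite set of units, the indicator function of a set of residues is
  a limit of polynomials with integral coefficients: interpolate it modulo
  the maximal ideal, and take $\ell^N$th powers.  So if an integer
  combination $\sum n_yy^\nu$ vanishes mod $\ell^k$ for all $\nu\ge1$, then
  so does the subsum where $\bar y$ lies in a given set.  The same holds
  with $\nu\ge0$.
\end{remark}

\subsection{Direct sums}
Fix a curve $X$ of positive genus.  Let $\Omega$ be the union of
$\mu_{r-1}$, $q\mu_{r-1}$, and the set of eigenvalues of $X$.  Say that a
curve $Y$ is \emph{roomy} if $T_Y=(L\oplus L^*)\perp H_0$ as in
Proposition~\ref{plant}, where
\begin{itemize}
\item $L=M(Y)\oplus L'$, and $L'$ has rank at least $m+2$ and no visible
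  eigenvalues;
\item the visible eigenvalues on $H_0$ are non-split and lie in $\Omega$.
\end{itemize}

\begin{lemma}\label{sums}
  Let $M_1,\ldots,M_t$ be $\Sigma$-modules.  There are monic
  $F_i\in\Zz_\ell[T]$ with $\deg F_i=\rk M_i$, and roomy curves $Y_S$ for
  $S\subseteq\{1,\ldots,t\}$, such that
  \[ M(Y_S)\cong M(X)\oplus\bigoplus_{i\in S}M_i,\qquad
     F(Y_S)=F(X)\prod_{i\in S}F_i.\]
  Moreover, the following holds.
  \begin{itemize}
  \item[$(*)$] Suppose the characteristic polynomial of $M_i$ is the
    minimal polynomial of $\beta$, and one of $\beta,q/\beta$ is a root of
    unity of order $d$.  Then $F_i$ is the minimal polynomial of some
    $z\in\mu_d\cup q'\mu_d$ with $\Qq_\ell(z)=\Qq_\ell(\beta)$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Take a very large prime $s\equiv-1\pmod{8\ell}$.  Take a $\Zz/s$-cover of
  $X$ from Proposition~\ref{plant} with $L=0$, and let $X'$ be its twist by
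  a generator.  All new eigenvalues of $X'$ have residues of order
  divisible by $s$, so they are invisible.  Hence $M(X')\cong M(X)$, and
  $F(X')=F(X)$ by (\ref{degree}).  Let $L'$ be the summand of $T_{X'}$
  where the eigenvalues are positive with respect to $s$ in place of $r$.
  Its rank is at least $s-1$.  The summands with residues $\omega,\omega'$
  are orthogonal unless $\omega\omega'=\bar q$.  So $X'$ is roomy, with
  $L=M(X')\oplus L'$.

  Let $\mathcal O=\Zz_\ell[\mu_r]$.  Using the prime-to-$\ell$ part of its
  automorphism, each $M_i$ becomes a sum of modules over rings
  $\Zz_\ell[\omega]\supseteq\mathcal O$.  So we may regard $M_i$ as a free
  $\mathcal O$-module with a linear automorphism.  There are also matrices
  over $\mathcal O$ with no visible eigenvalues, of any size greater than
  $m$ and any unit determinant.  For example, take the companion matrix of
  $T^a(T^m-1)+c$.

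  Apply Proposition~\ref{plant} to $X'$ and $\Gamma=\mu_r^t$.  If $\kappa$
  is the $i$th projection, let $A_\kappa$ be the direct sum of $M_i$ and a
  matrix with no visible eigenvalues.  If $\kappa$ is not conjugate to a
  projection, let $A_\kappa$ have no visible eigenvalues.  Let $Y_S$ be the
  subcover with group $\mu_r^S$, and put $F_i=F(Y_{\{i\}})/F(X')$.  As
  $\ell\ne r$, the Tate module of $Y_S$ is the sum of $T_{X'}$ and the new
  parts of its subcovers of degree $r$.  Only the subcovers $Y_{\{i\}}$
  have new eigenvalues in $\Sigma$.  By (\ref{degree}), only they have new
  roots in $\Sigma$.  This proves everything but $(*)$.

  In the situation of $(*)$, the cover $Y_{\{i\}}\to X'$ has a new
  eigenvalue of order $d$.  Proposition~\ref{cauchy} with $N=d/r$ gives a
  new root $y$ such that $y^N$ has order $r$.  So $y$ is split and lies in
  $\mu_d$.  In the other direction, with $N=\ord(y)/r$, it gives a split
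  new eigenvalue whose order divides $\ord(y)$.  This eigenvalue is
  visible, so it is conjugate to $\beta$ or $q/\beta$.  Thus
  $\Qq_\ell(\beta)\subseteq\Qq_\ell(y)\subseteq\Qq_\ell(\mu_d)
  =\Qq_\ell(\beta)$.  Let $z$ be the positive one of $y,q'/y$, and compare
  degrees.
\end{proof}

\subsection{Negligible modules}
The \emph{level} of a root of unity is the $\ell$-adic valuation of its
order.  Fix $j_0\ge2$ exceeding the levels of the roots of unity in
$\Omega$.

\begin{definition}
  A matrix $Q$ over $\Zz_\ell$ is \emph{$k$-cyclotomic} if there are a
  finite set $J$ of integers greater than $\max(k,j_0)$, and for each
  $j\in J$ one root of unity $\zeta_j\in\Sigma$ of level $j$, such that the
  characteristic polynomial of $Q$ is the product of the minimal
  polynomials of the $\zeta_j$.  A $\Sigma$-module is \emph{$k$-negligible}
  if its matrix is congruent mod $\ell^{4k}$ to a $k$-cyclotomic matrix.
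\end{definition}

\begin{lemma}\label{negligible}
  If $Y$ is roomy and $M(Y)$ is $k$-negligible, then
  $p_\nu(F(Y))\equiv0\pmod{\ell^k}$ for all $\nu\ge1$.
\end{lemma}
\begin{proof}
  Let $Q$ be the cyclotomic matrix.  Perturb $\sigma|L'$ mod $\ell^{4k}$ to
  a matrix $Q'$ such that $\det(Q\oplus Q')=\det(\sigma|L)$.  Apply
  Proposition~\ref{plant} with $\Gamma=(\Zz/\ell)^k$ and all
  $A_\kappa=Q\oplus Q'$, obtaining $\tilde Y\to Y$.  Let $Y'\to Y$ be a
  subcover of degree $\ell$.  We first determine its new roots in $\Sigma$.
  By (\ref{degree}), there are $(\ell-1)\rk M(Y)$ of them.

  Fix $j\in J$ and a non-trivial $g$ in the group of $Y'\to Y$.  Put
  $N=m\ell^{j-1}$.  The eigenvalue $\zeta_j$ occurs with every non-trivial
  label, and $\zeta_j^N$ has order $\ell$.  By Proposition~\ref{cauchy},
  there is a new root $(\kappa,y)$ with
  \begin{equation}\label{found}
    \kappa(g)y^N=1.
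  \end{equation}
  So $y$ is a visible root of unity of level $j$.  In the other direction,
  with exponent $\ord(y)/\ell$, we get a new eigenvalue of level $j$ whose
  order divides $\ord(y)$.  As $j>j_0$, it must be conjugate to $\zeta_j$
  or $q/\zeta_j$.  Hence $y$ is split, and
  $\Qq_\ell(y)\supseteq\Qq_\ell(\zeta_j)$.  One of the labelled roots
  $(\kappa,y)$, $(\kappa^{-1},q'/y)$ lies in $\Sigma$.  Let $O_{j,g}$ be
  its orbit under $\Gal(\Qq_\ell)$, which has size
  $[\Qq_\ell(y):\Qq_\ell]$.

  The orbit $O_{j,g}$ determines $j$ and $g$.  Indeed, if $q'$ is not a
  root of unity, we can tell which of the two roots was chosen.  If $q'$ is
  a root of unity, then $q'^N=1$, so both roots have level $j$ and satisfy
  (\ref{found}).  So the orbits are disjoint, and their total size is at
  least $(\ell-1)\sum_j[\Qq_\ell(\zeta_j):\Qq_\ell]=(\ell-1)\rk M(Y)$.
  They therefore account for all new roots in $\Sigma$.  The trace from
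  $\Qq_\ell(y)$ to $\Qq_\ell$ of any power of $y$ is divisible by
  $\ell^{j-1}$, hence by $\ell^k$.  Summing over the orbits and over $Y'$,
  we get
  \[ p_\nu(F(\tilde Y))\equiv p_\nu(F(Y))\pmod{\ell^k}.\]

  The group $\Gamma$ acts freely on $\tilde Y$ away from the ramification
  points.  So mod $\ell^k$, the value $\chi(\tilde Y(K_\nu))$ is the number
  of ramification points fixed by $\sigma^\nu$.  Their $\sigma$-orbits have
  lengths dividing $\ell(\ell-1)$, so this number is the $\nu$th power sum
  of a fixed multiset of non-split roots of unity.  By (\ref{points}) and
  Remark~\ref{separate}, $p_\nu(F(\tilde Y))\equiv0\pmod{\ell^k}$.
\end{proof}

\begin{lemma}\label{complement}
  Let $M,M'$ be $\Sigma$-modules that are isomorphic over $\Qq_\ell$.  For
  every $k$, there is a $\Sigma$-module $N$ such that $M\oplus N$ and
  $M'\oplus N$ are $k$-negligible.  The levels $j\in J$ can be taken
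  arbitrarily large.
\end{lemma}
\begin{proof}
  Changing the lattice in $M\otimes\Qq_\ell$ loses an amount of precision
  that is independent of $N$.  So it suffices to treat one convenient
  lattice, with $4k$ replaced by an arbitrary $a$.  We can treat direct
  summands separately, using disjoint sets $J$.  By the rational canonical
  form, we may assume $M=W[T]/(f)$, where $W=\Zz_\ell[\omega]$,
  $\omega\in\Sigma\cap\mu_m$, and $f$ is monic with all roots of residue
  $\omega$.

  For large $j$, we have $(T/\omega)^{\ell^{j-1}}\equiv1\pmod\ell$ in
  $W[T]/(f)$, and so $\ell$ divides the cyclotomic polynomial
  $\Phi_{\ell^j}(T/\omega)$ in this ring.  Let $J$ consist of $2a$ large
  integers, and let $P$ be the monic multiple of
  $\prod_{j\in J}\Phi_{\ell^j}(T/\omega)$ by a scalar.  Division with
  remainder gives $P=fg+\ell^{2a}\rho$, with $\deg\rho<\deg f$.  Put
  $N=W[T]/(g)$.  Consider the $W[T]$-module with generators $e_1,e_2$ and
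  relations
  \[ fe_1=\ell^ae_2,\qquad ge_2=-\ell^a\rho e_1.\]
  It has the $W$-basis $T^ie_1$ ($i<\deg f$), $T^ie_2$ ($i<\deg g$).  The
  matrix of $T$ is congruent mod $\ell^a$ to that of $M\oplus N$, and its
  characteristic polynomial over $W$ is $fg+\ell^{2a}\rho=P$.  So it is
  $k$-cyclotomic as a matrix over $\Zz_\ell$.
\end{proof}

Let $\mathcal P$ be the monoid of monic polynomials over $\Zz_\ell$ with all
roots in $\Sigma$.

\begin{proposition}\label{hmap}
  There is a degree-preserving homomorphism $h:\mathcal P\to\mathcal P$
  such that
  \begin{enumerate}
  \item\label{h1} $h$ sends the characteristic polynomial of $M(X)$ to
    $F(X)$;
  \item\label{h2} if $f\equiv f'\pmod{\ell^{4k}}$, then
    $p_\nu(h(f))\equiv p_\nu(h(f'))\pmod{\ell^k}$ for all $\nu\ge0$;
  \item\label{h3} if $f$ is the minimal polynomial of some $\beta$ as in
    $(*)$, then $h(f)$ is the minimal polynomial of some $z$ as in $(*)$.
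  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $(M_i)_{i\in I}$ list the $\Sigma$-modules up to isomorphism, each
  infinitely often.  For finite $S\subseteq I$, write
  $M_S=\bigoplus_{i\in S}M_i$.  We claim that there are $F_i\in\mathcal P$
  of degree $\rk M_i$, satisfying $(*)$, such that the products
  $F_S=\prod_{i\in S}F_i$ satisfy
  \begin{equation}\label{relation}
    M(X)\oplus M_S\text{ is $k$-negligible}\implies
    p_\nu(F(X))+p_\nu(F_S)\equiv0\pmod{\ell^k}
  \end{equation}
  for all $\nu\ge1$.  These are closed conditions in a product of compact
  spaces, and any finitely many can be met, by Lemmas~\ref{sums} and
  \ref{negligible}.  The claim follows.

  Suppose $M_S$ and $M_{S'}$ are congruent mod $\ell^{4k}$, or isomorphic
  over $\Qq_\ell$.  By Lemma~\ref{complement}, one module $N$ makes both
  $M(X)\oplus M_S\oplus N$ and $M(X)\oplus M_{S'}\oplus N$ $k$-negligible.
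  Choose an index for $N$ outside $S\cup S'$, and subtract two instances of
  (\ref{relation}).  We get $p_\nu(F_S)\equiv p_\nu(F_{S'})\pmod{\ell^k}$.
  So $F_S$ depends only on $M_S\otimes\Qq_\ell$, and it depends
  continuously on the matrix.  Every integral matrix has integral
  $\Qq_\ell$-conjugates converging to a semisimple matrix.  So $F_S$
  depends only on the characteristic polynomial $f$ of $M_S$.  Call it
  $h(f)$.  Everything but (\ref{h1}) is now clear.

  For (\ref{h1}), choose distinct indices $i,j,j'$ such that
  $M_i\cong M(X)$, and $M(X)\oplus M_j$ and $M(X)\oplus M_{j'}$ are
  $k$-negligible with disjoint sets of levels.  Then (\ref{relation})
  applies to $\{j\}$, $\{j'\}$, and $\{i,j,j'\}$.  Subtracting the third
  congruence from the sum of the first two gives
  $p_\nu(F(X))\equiv p_\nu(F_i)\pmod{\ell^k}$.  This holds for all $k$ and
  $\nu$, so $F(X)=F_i$.
\end{proof}

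\subsection{Analyticity}
The congruence in Proposition~\ref{hmap}.\ref{h2} is uniform in the degree.
This has strong consequences.

\begin{lemma}\label{analytic}
  Let $W\subseteq W'$ be the integer rings of finite unramified extensions
  of $\Qq_\ell$.  Let $\mathcal D$ be the monoid of monic $f\in W[x]$ with
  $f\equiv x^{\deg f}\pmod\ell$.  Let $t:\mathcal D\to(W',+)$ be a
  homomorphism such that $f\equiv f'\pmod{\ell^{4k}}$ implies
  $t(f)\equiv t(f')\pmod{\ell^k}$.  Then there are
  $H_\tau\in W'[1/\ell][[x]]$ for $\tau\in\Aut(W)$, converging on the open
  unit disc, such that
  \[ t(f)=\sum_\tau\ \sum_{f^\tau(x)=0}H_\tau(x).\]
\end{lemma}
\begin{proof}
  Subtracting a multiple of the degree, we may assume $t(x)=0$.  Then
  $t(f)$ depends only on $\hat f=z^{\deg f}f(1/z)\in1+\ell zW[z]$, and it is
  a uniformly continuous function of $\hat f$.  So it extends to the group
  $1+\ell zW\{z\}$, where $W\{z\}$ is the $\ell$-adic completion of $W[z]$.
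  The subgroup $1+\ell^2zW\{z\}$ contains all $\ell$th powers, and the
  logarithm identifies it with $\ell^2zW\{z\}$.  Thus
  $t(f)=\Lambda(\log\hat f)$ for a continuous $\Zz_\ell$-linear map
  $\Lambda:zW\{z\}\to\ell^{-2}W'$.  As $W$ is unramified, we can write
  $\Lambda(wz^n)=\sum_\tau c_{\tau,n}\tau(w)$ with
  $c_{\tau,n}\in\ell^{-2}W'$.  Since $\log\hat f=-\sum p_n(f)z^n/n$, the
  series $H_\tau=-\sum c_{\tau,n}x^n/n$ work.
\end{proof}

\begin{definition}\label{def:adm}
  A map $\psi:\Sigma\to\Sigma$ is \emph{admissible} if
  \begin{enumerate}
  \item $\psi(\alpha)=c\langle\alpha\rangle^a$, where
    $c\in\mu_m\cup q'\mu_m$ and $a\in\Zz_\ell^\times$ depend only on
    $\bar\alpha$, and
  \item\label{adm2} $\psi(\omega),\psi(q\omega)\in\mu_r\cup q'\mu_r$ for all
    $\omega\in\Sigma\cap\mu_r$.
  \end{enumerate}
  It \emph{describes} a curve if it carries the multiset of eigenvalues in
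  $\Sigma$ to the multiset of roots in $\Sigma$.
\end{definition}

\begin{proposition}\label{admissible}
  Every curve $X$ of positive genus is described by an admissible map.
\end{proposition}
\begin{proof}
  Take $h$ from Proposition~\ref{hmap}.  Fix $\omega\in\Sigma\cap\mu_m$ and
  let $W=\Zz_\ell[\omega]$.  For $f\in\mathcal D$, let $\tilde f\in\mathcal P$
  have the roots $\tau(\omega)(1+x)$, where $\tau\in\Aut(W)$ and
  $f^\tau(x)=0$.  Given $\omega'\in\mu_m$ and $\nu\ge0$, let $t_\nu(f)$ be
  the sum of $y^\nu$ over the roots $y$ of $h(\tilde f)$ with residue
  $\omega'$.  By Remark~\ref{separate}, Lemma~\ref{analytic} applies to
  $t_\nu$ and yields series $H_{\nu,\tau}$.  Note that a convergent series
  in variables $(x_\tau)_\tau$ is zero if it vanishes at $(\tau x)_\tau$
  for all small $x\in W$.  Indeed, the $\tau x$ are independent linear
  forms in the $\Zz_\ell$-coordinates of $x$.

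  On linear polynomials $t_0$ is locally constant, so the $H_{0,\tau}$ are
  constant.  Thus $t_0(f)=t_0(x)\deg f$.  By Proposition~\ref{hmap}.\ref{h3}
  with $\beta=\omega$, the number $t_0(x)$ is 1 for $\omega'$ in a single
  conjugacy class, and 0 otherwise.  Fix $\omega'$ in this class.  Then
  $\Zz_\ell[\omega']=W$, so we may take $W'=W$.

  For linear $f$ there is only one root with residue $\omega'$, so
  \[ \sum_\tau H_{\nu,\tau}(x_\tau)
     =\Big(\sum_\tau H_{1,\tau}(x_\tau)\Big)^\nu.\]
  The left side has no mixed terms.  Taking $\nu=2$, we see that
  $\sum_\tau H_{1,\tau}(x_\tau)$ is a series $H$ in a single variable
  $x_{\tau_0}$.  It follows that
  $t_\nu(f)=\sum_{f^{\tau_0}(x)=0}H(x)^\nu$ for all $f$ and $\nu$.  Define
  $\psi(\alpha)=H(\langle\alpha\rangle-1)$ when
  $\bar\alpha=\tau_0(\omega)$, and extend $\Gal(\Qq_\ell)$-equivariantly.
  Do this for each conjugacy class of $\omega$.  Then the roots of $h(f)$
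  are the images under $\psi$ of the roots of $f$, for all
  $f\in\mathcal P$.  In particular, $\psi$ describes $X$, and it satisfies
  Definition~\ref{def:adm}.\ref{adm2} by Proposition~\ref{hmap}.\ref{h3}.

  It remains to identify $G(z)=H(z-1)$.  It takes unit values on the whole
  open disc around 1, so $G\in W[[z-1]]$.  By
  Proposition~\ref{hmap}.\ref{h3}, there is $c_0\in\mu_m\cup q'\mu_m$ such
  that $G_0=G/c_0$ sends infinitely many $\zeta\in\mu_{\ell^\infty}$ into
  $\mu_{\ell^\infty}$.  Let $b=1+\ell^2$, and apply an element of
  $\Gal(\Qq_\ell(\mu_m))$ that acts on $\mu_{\ell^\infty}$ as the $b$th
  power.  We get $G_0(\zeta^b)=G_0(\zeta)^b$ for these $\zeta$.  A non-zero
  bounded series has finitely many zeros, so $G_0(z^b)=G_0(z)^b$
  identically.  The formal series $\lambda(w)=\log(G(\exp w)/G(1))$ then
  satisfies $\lambda(bw)=b\lambda(w)$, so it is linear.  Hence
  $G(z)=G(1)z^a$.  The coefficients $\binom an$ are bounded, which forces
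  $a\in\Zz_\ell$.  Finally, Proposition~\ref{hmap}.\ref{h3} gives
  $G(1)\in\mu_m\cup q'\mu_m$ and
  $\Qq_\ell(G(\zeta))=\Qq_\ell(\omega,\zeta)$, so $a$ is a unit.
\end{proof}

\subsection{Power maps}
The \emph{direction} of a unit $\alpha$ is the $\Qq_\ell$-span of
$\log\alpha$ in $\Qq_\ell^{alg}/\Qq_\ell$.  It is preserved by admissible
maps, by $\alpha\mapsto\alpha^u$ for $u\in\hat\Zz^\times$, and by
multiplication by roots of unity and by $\Zz_\ell^\times$.  On a given
residue class, an admissible map is determined by its value at one unit of
non-zero direction.

Let $W$ be the integer ring of a finite unramified extension containing
$\mu_r$.  It has rank at least 3, so no non-trivial automorphism acts as a
scalar on $W[1/\ell]/\Qq_\ell$.  By avoiding finitely many proper subspaces,
we can find $x\in W$ arbitrarily close to 1 such that the $\tau(x)$,
$\tau\in\Aut(W)$, have distinct non-zero directions outside any given finite
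set.  We call such an $x$ \emph{generic}.  The finite set will consist of
the directions of all eigenvalues already in play.

\begin{definition}
  An exponent $u\in\hat\Zz^\times$ \emph{fits} a curve if
  $\alpha\mapsto\alpha^u$ carries the multiset of split eigenvalues to the
  multiset of split roots.
\end{definition}

\begin{proposition}\label{fits}
  For every curve $X$, some $u\in\hat\Zz^\times$ fits $X$.
\end{proposition}
\begin{proof}
  We may assume that $X$ has positive genus.  Choose $m$ so that all roots
  and eigenvalues of $X$ are visible.  For each conjugacy class of
  $\omega\in\Sigma\cap\mu_m$, choose a generic $x_\omega\in\Zz_\ell[\omega]$.
  Call the conjugates of the $\omega x_\omega$ \emph{tags}.  There is one
  tag in each residue class of $\Sigma$.  Lemma~\ref{sums} gives a roomy
  curve $X_1$, with $F(X)$ dividing $F(X_1)$, whose eigenvalues in $\Sigma$
  are those of $X$ together with the tags.

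  Let $\psi$ be an admissible map describing $X_1$.  By
  Proposition~\ref{admissible} for $X$, no root of $F(X)$ has the direction
  of a tag.  Counting roots, we see that $\psi$ also describes $X$.

  Apply Proposition~\ref{plant} to $X_1$ and $\Gamma=\mu_m$.  For the
  identity character $\kappa$, let $A_\kappa$ be the direct sum of a generic
  scalar $x\in\Zz_\ell[\mu_m]$ and a matrix with no visible eigenvalues.
  For characters not conjugate to $\kappa$, use matrices with no visible
  eigenvalues.  Let $Y\to X_1$ be the resulting cover.  For
  $\omega\in\mu_m$, the twist $Y^\omega$ has these properties:
  \begin{itemize}
  \item Each tag is the only eigenvalue in $\Sigma$ with its direction.
  \item The visible eigenvalues with the direction of $x$ are $\omega x$
    and $q/\omega x$.  Neither occurs in a proper subcover.
  \end{itemize}
  The roots of $X_1$ are roots of $Y^\omega$.  By the first point, an
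  admissible map describing $Y^\omega$ agrees with $\psi$ on the tags, hence
  everywhere.  So $\psi$ describes every $Y^\omega$.

  Take $\omega_0\in\Sigma\cap\mu_r$.  By (\ref{twist}),
  $\psi(\omega_0x)=\omega_0^by$ for some labelled root $(\kappa^b,y)$ of
  $Y$.  The root $y$ is visible and has the direction of $x$.  It is not
  split, since otherwise $y$ or $q'/y$ would lie in $\Sigma$, whereas $Y$
  has no eigenvalue in $\Sigma$ with this direction.  Hence $\omega_0^b$ is
  positive, and $b$ is a non-zero square mod $r$.  Also $b$ is prime to
  $m$, by the second point and Proposition~\ref{admissible} for the proper
  subcovers of $Y^{\omega_0}$.

  For any $\omega\in\Sigma\cap\mu_m$, the root $\omega^by$ of $Y^\omega$
  now lies in $\Sigma$ and has the direction of $x$.  So
  $\psi(\omega x)=\omega^by$.  It follows that the exponent $a$ in
  Definition~\ref{def:adm} is the same for all residues, and that
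  \[ \psi(\alpha)=c\,\alpha^w\qquad(\alpha\in\Sigma).\]
  Here $c=y/x^a$ is not split, and $w\in\hat\Zz^\times$ is congruent to $b$
  mod $m$ and has $\ell$-component $a$.

  By Definition~\ref{def:adm}.\ref{adm2}, both $c$ and $cq^w$ lie in
  $\{1,q'\}$.  They are distinct unless $q=1$, in which case $q'=1$.  So
  either $c=1$ and $q'=q^w$, or $c=q'=q^{-w}$.  Put $u=w$ in the first case
  and $u=-w$ in the second.  Then
  $\{\psi(\alpha),q'/\psi(\alpha)\}=\{\alpha^u,(q/\alpha)^u\}$ for all
  $\alpha\in\Sigma$, so $u$ fits $X$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
\subsection{A common exponent}
We write $u\equiv u'\pmod{m\ell^\infty}$ if $u$ and $u'$ agree mod $m$ and
have the same $\ell$-component.

\begin{lemma}\label{rigid}
  Let $m$ be divisible by $r$ and prime to $\ell$.  There is a curve
  $Z_0:y^2=P(x)$, with $P$ monic and squarefree of degree $2m$, whose
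  eigenvalues are $\alpha_\omega$ and $q/\alpha_\omega$ for
  $1\ne\omega\in\mu_m$, where
  \begin{itemize}
  \item $\alpha_\omega$ has residue $\omega$, and equals $\omega$ when
    $\omega$ is not split;
  \item for split $\omega$, the directions of the $\alpha_\omega$ are
    non-zero, distinct, and outside a given finite set.
  \end{itemize}
  Let $\omega$ generate $\mu_m$, and suppose $w\in\hat\Zz^\times$ satisfies
  $\alpha^w\in\{\alpha,q/\alpha\}$ for both $\alpha=\alpha_\omega$ and
  $\alpha=\alpha_{\omega^2}$.  Then either $w\equiv1\pmod{m\ell^\infty}$,
  or $q=1$ and $w\equiv-1\pmod{m\ell^\infty}$.
\end{lemma}
\begin{proof}
  Take a countable $E\preceq K$ and a monic irreducible $P_0\in E[x]$ of
  degree $m$.  The curve $y^2=P_0(x)P_0(x+t)$ degenerates to two lines
  meeting at the roots of $P_0$.  In Fact~\ref{nodal}, $W_1$ is Lagrangian,
  and $\sigma$ has the simple eigenvalues $\mu_m\setminus\{1\}$ on $T/W_1$.
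  So $(T/W_1)\otimes\Qq_\ell$ is a product of fields $\Qq_\ell(\omega)$.  By
  Fact~\ref{acampo}, every automorphism of $T/W_1$ close to 1 is induced by
  a geometric monodromy element preserving $W_1$.  Use this to multiply
  each split factor by a generic scalar, and apply Lemma~\ref{cheb}.

  For the last claim, taking logarithms shows that the $\ell$-component of
  $w$ is 1 when $\alpha^w=\alpha$, and $-1$ when $\alpha^w=q/\alpha$.  So
  the same alternative holds for both $\alpha$.  The first gives
  $\omega^w=\omega$.  The second gives $\omega^{w+1}=q=\omega^{2(w+1)}$, so
  $q=1$.
\end{proof}

Below, $\times$ is the fiber product over $\Pp^1$.  The fiber product of
curves with disjoint branch loci in $\Pp^1$ is again a curve.

\begin{lemma}\label{common}
  Suppose we are given finitely many geometrically Galois covers
  $C\to\Pp^1$.  There is a double cover $Z^+\to\Pp^1$, branched away from
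  all of them and with quadratic twist $Z^-$, such that a single $u$ fits
  all the curves $C^g\times Z^\pm$.
\end{lemma}
\begin{proof}
  Since $K$ is PAC, there are distinct $a_1,\ldots,a_d\in K$ outside the
  branch loci such that every twist $C^g$ has a $K$-point over some $a_i$.
  Let $\Xi_g$ be the set of geometric points of $C^g$ over the $a_i$, and
  let $N_g>0$ be the number of them fixed by $\sigma$.  Choose an even $n$
  such that, for all $C$ and $g$, we have $(g\sigma)^n=\sigma^n$ on $C$, and
  $\sigma^n$ fixes $\Xi_g$ pointwise.  Choose $m$ prime to $\ell$, and
  divisible by a higher power of $r$ than $n$ is, such that $\mu_m$
  contains the residues of $q$, of $\mu_n$, and of the eigenvalues of all
  $C^g$.  Take $Z_0$ from Lemma~\ref{rigid}, avoiding the directions of
  those eigenvalues.

  Consider the double cover $y^2=P(t^{-1}\prod_i(x-a_i))$.  Blow up the
  points $a_i$ in the fiber $t=0$.  The fiber product of this cover with
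  $C^g$ then degenerates to a nodal curve, consisting of two copies of
  $C^g$ and one copy of $Z_0$ for each point of $\Xi_g$.  Apply
  Fact~\ref{nodal}, and Lemma~\ref{cheb} on an open subset of the $t$-line.
  We get a value $t\in K$, and so a curve $Z^+$, such that the eigenvalues
  of each $C^g\times Z^\pm$ are
  \begin{itemize}
  \item the products $\pm\xi\beta$, where $\xi$ ranges over the eigenvalues
    of the permutation $\sigma$ of $\Xi_g$, and $\beta$ over the
    eigenvalues of $Z_0$;
  \item some eigenvalues of $C^g$ and their negatives, and some elements of
    $\mu_n\cup q\mu_n$.
  \end{itemize}
  We include $C=\Pp^1$ here.  Let $u$ fit $Z^+$.  Then $u$ fits $Z^-$, as
  twisting negates all roots and eigenvalues.

  Fix one of the covers $C$, with group $G$, and a sign.  Write $Z$ for
  $Z^\pm$, and let $u_g$ fit $C^g\times Z$.  If $\nu\equiv1\pmod n$, then
  $(g\sigma)^\nu=g\sigma^\nu$.  So (\ref{average}) over $K_\nu$ and
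  (\ref{points}) give
  \[ \sum_{g\in G}\ \sum_{y\text{ root of }C^g\times Z}y^\nu
     =|G|\sum_{y\text{ root of }Z}y^\nu.\]
  By a Vandermonde argument in the numbers $y^n$, the equation for $\nu=1$
  remains true when we restrict $y$ to one coset of $\mu_n$.

  Let $\omega$ generate $\mu_m$.  Let $\alpha$ be $\pm\alpha_\omega$ or
  $\pm\alpha_{\omega^2}$, with the sign of $Z$, and use the coset
  $\alpha^u\mu_n$.  It consists of split units.  The right side becomes
  $|G|d\alpha^u$.  At most one of $\alpha^{u_g}$ and $(q/\alpha)^{u_g}$ lies
  in the coset, as one sees by taking logarithms mod $\Qq_\ell$.  Call it
  $\beta_g$, and put $\beta_g=0$ if neither does.  Since
  $\sum_\xi\xi^{u_g}=N_g$, the left side becomes $\sum_gN_g\beta_g$.  Thus
  \[ \sum_gN_g\cdot\beta_g/\alpha^u=|G|d=\sum_gN_g.\]
  Each $\beta_g/\alpha^u$ is zero or a root of unity, and each $N_g$ is
  positive.  Embedding into $\Cc$ and taking real parts, we get
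  $\beta_g=\alpha^u$ for all $g$.

  Now apply Lemma~\ref{rigid} to $w=u/u_g$.  Either
  $u\equiv u_g\pmod{m\ell^\infty}$, or $q=1$ and
  $u\equiv-u_g\pmod{m\ell^\infty}$.  The eigenvalues of $C^g\times Z$ have
  residues in $\mu_m$, and they are invariant under inversion when $q=1$.
  In either case, $u$ fits $C^g\times Z$.
\end{proof}

\subsection{The non-split eigenvalues}
For $u\in\hat\Zz^\times$ and a curve $Y$, put
\[ \epsilon_u(Y)=\chi(Y(K))-\chi_{\sigma^u,\ell}(Y(K))
   =q'-q^u-\sum y+\sum\alpha^u,\]
where $y$ and $\alpha$ range over the roots and eigenvalues of $Y$.  This is
a continuous function of $u$.

\begin{lemma}\label{untwist}
  Let $Y\to X$ be a $\Gamma$-cover of degree $r$.  If $u$ fits $Y^g$ for all
  $g\in\Gamma$, then $\epsilon_u(Y^g)$ is independent of $g$.
\end{lemma}
\begin{proof}
  Let $\delta_g$ be the formal difference between the multiset of roots of
  $Y^g$ and the multiset of $u$th powers of its eigenvalues.  It is
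  supported on non-split units.  By (\ref{twist}), its total mass on each
  coset of $\mu_r$ is independent of $g$.  A coset contains at most one
  non-split unit, so $\delta_g$ is independent of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}]
  We need a $u$ with $\epsilon_u=0$.  By compactness of $\hat\Zz^\times$, it
  suffices to make $\epsilon_u$ arbitrarily small on any finite set of
  curves.  Map these curves to $\Pp^1$, take a common Galois closure over
  $K^{alg}$, and descend it to $K$ by lifting $\sigma$.  This gives a
  geometrically Galois cover $C\to\Pp^1$.  By (\ref{average}), it suffices
  to make $\epsilon_u(C^g)$ small for all twists $C^g$.

  Take a large $k$ with $r\mid\ell^k-1$.  Let $V$ be the additive group of
  $\Ff_{\ell^k}$, and let $c\in\Ff_{\ell^k}^\times$ have order $r$.  The
  group $H=V\rtimes\langle c\rangle$ is a semidirect product of abelian
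  groups, so there is a cover of curves $D\to\Pp^1$ that is Galois over $K$
  with group $H$ \cite[Chapter 16]{FJ}.  Move its branch locus away from
  that of $C$.  Let $D_1=D/V$.  As $D_1\to\Pp^1$ is ramified, some inertia
  group in $H$ contains $c$.  So $c$ has fixed points on $D$ and on $D_1$.

  Apply Lemma~\ref{common} to $C\times D$ and $C\times D_1$, obtaining
  $Z^\pm$ and $u$.  Let $X$ be one of the curves $C^g\times Z^\pm$.  Then
  \[ \epsilon_u(X)=\epsilon_u(X\times D_1^c)=\epsilon_u(X\times D^c)
     =\epsilon_u(X\times D)\equiv0\pmod{\ell^k}.\]
  The first equality follows from (\ref{average}) and Lemma~\ref{untwist}.
  The second follows from (\ref{average}) for the group $V$, since all
  elements of $Vc$ are conjugate to $c$ and so give isomorphic twists.  The
  third is Lemma~\ref{untwist} for the action of $\langle c\rangle$ on
  $X\times D$.  The congruence holds because $V$ acts freely on $X\times D$
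  outside a finite set.  Finally,
  \[ 2\epsilon_u(C^g)=\epsilon_u(C^g\times Z^+)+\epsilon_u(C^g\times Z^-)
     \equiv0\pmod{\ell^k}.\qedhere\]
\end{proof}

\subsection{Definable sets}
We now drop the standing assumptions on $\chi$ and on saturation.  The next
argument follows \cite[\S4.2]{johnson}.

\begin{proof}[Proof of Theorem~\ref{main}]
  The listed maps are strong and definable, by Fact~\ref{jfact}.
  Conversely, let $\chi$ be a strong $R$-valued Euler characteristic.  Its
  $i$th component is medial, so it lifts to a medial $\Zz_{\ell_i}$-valued
  $\chi_i$ by Lemma~\ref{lift}.  By Theorem~\ref{curves}, $\chi_i$ agrees
  with some $\chi_{\sigma_i,\ell_i}$ on curves.

  Let $X\subseteq K$ be definable, and take $V\to\mathbb{A}^1$ as in
  Fact~\ref{jfact}.\ref{j4}.  Let $V_n$ be its $n$th fiber power, and let
  $X_d$ be the set of points of $X$ with exactly $d$ preimages in $V(K)$.
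  The two $\Zz_{\ell_i}$-valued Euler characteristics agree on each
  $V_n(K)$, so
  \[ \sum_{d\ge1}d^n\big(\chi_i(X_d)-\chi_{\sigma_i,\ell_i}(X_d)\big)=0
     \qquad(n\ge1).\]
  By Vandermonde, they agree on each $X_d$, and hence on $X$.

  So $\chi$ agrees with $\chi'=(\chi_{\sigma_i,\ell_i})_i$ on subsets of
  $K$.  Suppose they agree on subsets of $K^n$, and let
  $X\subseteq K\times K^n$.  For $c\in R$, the set $Y_c$ of $a\in K$ whose
  fiber $X_a$ satisfies $\chi(X_a)=\chi'(X_a)=c$ is definable, because
  $\chi'$ is.  Both Euler characteristics are strong, so
  \[ \chi(X)=\sum_cc\,\chi(Y_c)=\sum_cc\,\chi'(Y_c)=\chi'(X).\qedhere\]
\end{proof}

\begin{remark}
  The same proof handles the strong $\hat\Zz$-valued Euler characteristics
  of \cite{johnson}, meaning those whose finite reductions are all strong.
  They are exactly the products $(\chi_{\sigma_\ell,\ell})_\ell$, with one
  generator $\sigma_\ell$ for each prime $\ell$.
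\end{remark}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem~\ref{unique}]
  The field $K$ contains $\mu_{\ell^\infty}$ exactly when $q=1$.  In that
  case $\sigma$ and $\sigma^{-1}$ have the same eigenvalues on every curve.
  So $\chi_{\sigma,\ell}$ and $\chi_{\sigma^{-1},\ell}$ agree on curves, and
  hence everywhere by the preceding proof.

  Conversely, let $\tau=\sigma^w$, and suppose the two Euler characteristics
  agree mod $\ell$.  By Lemma~\ref{lift}, they are equal.  By
  Fact~\ref{jfact}.\ref{j2}, this persists in ultrapowers, so we may assume
  $K$ is $\aleph_1$-saturated.  By Fact~\ref{jfact}.\ref{j3}, we have
  $q^w=q$, and $\alpha\mapsto\alpha^w$ permutes the eigenvalues of every
  curve.  For the curve $Z_0$ of Lemma~\ref{rigid}, comparing directions
  gives $\alpha_\omega^w\in\{\alpha_\omega,q/\alpha_\omega\}$ for all split
  $\omega$.  As $m$ is arbitrary there, either $w=1$, or $q=1$ and $w=-1$.
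\end{proof}

\section{Further results}
\subsection{Completeness of the counting axioms}
\begin{proof}[Proof of Theorem~\ref{complete}]
  Suppose $n=\ell^k$.  By Fact~\ref{jfact}.\ref{j2}, each
  $\mathcal L_n$-formula $\phi$ has a translation $\phi^*$ into the language
  of $(K^{alg},\sigma)$, which is equivalent to $\phi$ in every
  $(\Ff_p^{alg},x\mapsto x^p)$.  Let $K\models\mathrm{Count}_n$.  By
  Theorem~\ref{main}, on sets definable in the pure field, the quantifiers
  of $K$ are given by some $\chi_{\sigma,\ell}$.  Every $\phi^*$ defines such
  a set.  By induction on $\phi$, the formulas $\phi$ and $\phi^*$ therefore
  define the same set in $K$.  If $\phi$ is a sentence true in almost all
  $\Ff_p$, then $(K^{alg},\sigma)\models\phi^*$ by
  Fact~\ref{jfact}.\ref{j1}, and so $K\models\phi$.  Thus
  $\mathrm{Count}_n\vdash\phi$.

  Now suppose $n$ has two prime factors.  Use Theorem~\ref{main} to build a
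  strong $\Zz/n\Zz$-valued Euler characteristic with
  $\sigma_2\ne\sigma_1^{\pm1}$.  Being definable, it makes $K$ into a model
  of $\mathrm{Count}_n$.  If this model satisfied every sentence true in
  almost all $\Ff_p$, then by the Keisler--Shelah theorem, some ultrapower
  of it would be isomorphic to an ultraproduct of prime fields.  There, all
  components of the Euler characteristic come from one generator, the
  nonstandard Frobenius.  This contradicts Theorem~\ref{unique}.
\end{proof}

\subsection{Completions}
By Ax's theorem, the theory of $K$ remembers only the closed subgroup of
$\Gal(\Qq)$ generated by $\sigma$, up to conjugacy.  Counting modulo a
single prime almost recovers the element.

\begin{corollary}
  The completions of $\mathrm{Count}_{\ell^k}$ correspond bijectively to the
  conjugacy classes in $\Gal(\Qq)$, after identifying the classes of
  $\sigma$ and $\sigma^{-1}$ whenever $\sigma$ fixes $\mu_{\ell^\infty}$.
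\end{corollary}
\begin{proof}
  By the preceding proof, every model comes from some $(K^{alg},\sigma)$.
  By Fact~\ref{jfact}.\ref{j1}, its theory depends only on the class of
  $\sigma|\Qq^{alg}$, and every class occurs.  Elementarily equivalent
  models have isomorphic ultrapowers, so Theorem~\ref{unique} gives exactly
  the stated identifications.
\end{proof}

\section{Directions for future research}
We have not treated fields of characteristic $p>0$.  The proof of
Proposition~\ref{plant} is topological, and Proposition~\ref{fits} needs
cyclic covers of every order prime to $\ell$.  For $\ell\ne p$, the main
missing ingredient seems to be a substitute for these covers when the order
is divisible by $p$.  For $\ell=p$, Lemma~\ref{sylow} forces $\chi(K)=0$, so
the functional equation degenerates as well.

Strongness was used only in the last step of the proof of
Theorem~\ref{main}.  We do not know whether every \emph{medial}
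$\Zz_\ell$-valued Euler characteristic equals some $\chi_{\sigma,\ell}$ in
dimension two and higher.  For $\ell=2$, a positive answer would mean that
the parity of any definable set can be reduced to the parities of
one-dimensional sets using only finite-to-one maps.

\begin{thebibliography}{99}
\bibitem{acampo} N.~A'Campo.  Tresses, monodromie et le groupe
  symplectique.  \emph{Comment. Math. Helv.} 54 (1979).
\bibitem{ax} J.~Ax.  The elementary theory of finite fields.
  \emph{Ann. of Math.} 88 (1968).
\bibitem{DL} J.~Denef and F.~Loeser.  Definable sets, motives and $p$-adic
  integrals.  \emph{J. Amer. Math. Soc.} 14 (2001).
\bibitem{FJ} M.~Fried and M.~Jarden.  \emph{Field Arithmetic}, third
  edition.  Springer, 2008.
\bibitem{sga7} A.~Grothendieck.  Mod\`eles de N\'eron et monodromie.
  SGA 7 I, Expos\'e IX.  Lecture Notes in Math. 288, Springer, 1972.
\bibitem{hida} H.~Hida.  Hecke fields of analytic families of modular
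  forms.  \emph{J. Amer. Math. Soc.} 24 (2011).
\bibitem{HK} E.~Hrushovski and D.~Kazhdan.  Motivic Poisson summation.
  arXiv:0902.0845.
\bibitem{johnson} W.~Johnson.  Counting mod $n$ in pseudofinite fields.
  arXiv:1912.07223v1.
\bibitem{kapranov} M.~Kapranov.  The elliptic curve in the S-duality theory
  and Eisenstein series for Kac--Moody groups.  arXiv:math/0001005.
\bibitem{krajicek} J.~Kraj\'i\v{c}ek.  Uniform families of polynomial
  equations over a finite field and structures admitting an Euler
  characteristic of definable sets.  \emph{Proc. London Math. Soc.} 81
  (2000).
\bibitem{KS} J.~Kraj\'i\v{c}ek and T.~Scanlon.  Combinatorics with
  definable sets: Euler characteristics and Grothendieck rings.
  \emph{Bull. Symbolic Logic} 6 (2000).
\bibitem{LLS} A.~Landesman, D.~Litt, and W.~Sawin.  Big monodromy for
  higher Prym representations.  arXiv:2401.13906.
\bibitem{LV} B.~Lawrence and A.~Venkatesh.  Diophantine problems and
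  $p$-adic period mappings.  \emph{Invent. Math.} 221 (2020).
\bibitem{looijenga} E.~Looijenga.  Prym representations of mapping class
  groups.  \emph{Geom. Dedicata} 64 (1997).
\bibitem{mckay} J.~H.~McKay.  Another proof of Cauchy's group theorem.
  \emph{Amer. Math. Monthly} 66 (1959).
\bibitem{rains} E.~Rains.  The monodromy of cyclic Pryms.
  arXiv:2512.19597.
\bibitem{serre} J.-P.~Serre.  \emph{Algebraic Groups and Class Fields}.
  Springer, 1988.
\bibitem{strz} A.~Strzebonski.  Euler characteristic in semialgebraic and
  other o-minimal groups.  \emph{J. Pure Appl. Algebra} 96 (1994).
\end{thebibliography}

\end{document}
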